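\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dr}{\,\mathrm{d}r}

\begin{document}

\title[Analyticity of periodic dispersion-managed solitons]
{A short proof of analyticity for periodic dispersion-managed solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr, Hundertmark, Marzuola and Van Hoose proved that dispersion-managed
solitons with zero average dispersion on a long torus are analytic, and that
the energy maximizers are not constant. We give an elementary proof. Once the
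resonant terms are subtracted, the moduli of the Fourier coefficients satisfy
a convolution inequality, and exponential decay follows from Young's
inequality by one induction. The argument applies, for every period $L$, to
all mass-$1$ solutions with Lagrange multiplier $\omega\neq 2/L$.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation
\[
  i\psi_t+d(t)\psi_{xx}+|\psi|^2\psi=0,\qquad x\in\T_L=\R/(L\Z),
\]
models a periodic signal in an optical fiber with varying dispersion $d$.
When $d$ alternates rapidly between two large opposite values and has mean
zero, averaging and rescaling lead to the Gabitov--Turitsyn equation
\cite{GT96}
\begin{equation}\label{eq:GT}
  i\psi_t+Q(\psi)=0,\qquad
  Q(\psi)=\int_0^1T_r^{-1}\big(|T_r\psi|^2T_r\psi\big)\dr,\qquad
  T_r=e^{ir\partial_x^2}.
\end{equation}
Its solitons are the solutions $\psi=e^{i\omega t}f(x)$. By scaling we may take
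the mass $\|f\|_{L^2}^2$ to be $1$. The purpose of this note is to give a short
proof of the following result of Herr, Hundertmark, Marzuola and Van Hoose.

\begin{thm}[Informal, \cite{HHMV26}]\label{thm:informal}
Given $\omega>0$, the solitons of \eqref{eq:GT} on a long enough torus have
exponentially decaying Fourier coefficients, and so are analytic. On a long
enough torus the energy maximizers are not constant.
\end{thm}

We first recall what is known. On the real line, solitons were constructed by
Kunze \cite{Kun04} and shown to be smooth by Stanislavova \cite{Sta05}.
Hundertmark and Lee \cite{HL09} proved that they are Schwartz functions, and
Erdo\u{g}an, Hundertmark and Lee \cite{EHL11} proved exponential decay in space
and in frequency. On the torus, existence of maximizers is due to Adekoya and
Albert \cite{AA22}. The proof of Theorem~\ref{thm:informal} in \cite{HHMV26}
adapts the method of \cite{EHL11}. It combines an $L$-dependent form of the
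bilinear estimate of Moyua and Vega \cite{MV08}, weighted multilinear bounds
for functions with separated Fourier supports, a continuity argument, and a
comparison with the maximizer on the line.

To state the results precisely, let
\[
  \cQ(f_1,f_2,f_3,f_4)=\int_0^1\!\int_{\T_L}
  \overline{T_rf_1}\,T_rf_2\,\overline{T_rf_3}\,T_rf_4\dx\dr .
\]
This form is continuous on $L^2(\T_L)^4$, by H\"older's inequality and the
classical bound
\begin{equation}\label{eq:L4}
  \|T_rf\|_{L^4([0,1]\times\T_L)}\le C_L\|f\|_{L^2}
\end{equation}
of Zygmund and Bourgain \cite{Zyg74,Bou93}; see also Remark~\ref{rem:L4}.
We call $f\in L^2(\T_L)$ a \emph{weak solution} of $\omega f=Q(f)$ if
\begin{equation}\label{eq:weak}
  \omega\langle g,f\rangle=\cQ(g,f,f,f)\qquad\text{for all }g\in L^2(\T_L).
\end{equation}
The associated variational problem is
\begin{equation}\label{eq:max}
  \omega_1(L)=\sup_{\|f\|_{L^2}=1}\cQ(f,f,f,f).
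\end{equation}
A maximizer solves \eqref{eq:weak} with $\omega=\omega_1(L)$, since it is a
critical point of $\cQ(f,f,f,f)-\omega_1(L)\|f\|_{L^2}^4$.

Our first theorem gives exponential decay with no assumption on the size of
$L$.

\begin{thm}\label{thm:decay}
Let $L>0$ and $\omega\in\R$ satisfy $\omega L\ne2$. For every mass-$1$ solution
$f$ of \eqref{eq:weak} there is an $R\ge1$ such that
\[
  |\hat f(k)|\le 2^{\,1-|k|/R}\qquad\text{for all }k\in\Z .
\]
In particular, $f$ extends holomorphically to the strip
$|\operatorname{Im}x|<\frac{L\log2}{2\pi R}$.
\end{thm}

The second shows that this applies to the variational problem.

\begin{thm}\label{thm:max}
If $L\ge9$, then $\omega_1(L)>2/L$. Hence the conclusion of
Theorem~\ref{thm:decay} holds for every mass-$1$ solution of \eqref{eq:weak}
with $\omega=\omega_1(L)$, and in particular for every maximizer of
\eqref{eq:max}. Moreover, there is no $L>0$ for which a constant is a
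maximizer.
\end{thm}

These two statements contain Theorems 1.1--1.4 of \cite{HHMV26}. For the
polynomial bound in their Theorem 1.2, note that for any $\alpha$ we have
$2^{1-|k|/R}\le|k|^{-\alpha}$ once $|k|$ is large. Their Proposition 4.5, which
has an explicit condition on $\omega$ and $L$, is covered as well; see
Remark~\ref{rem:range}. As in \cite{HHMV26}, the decay rate depends on $f$,
which is unavoidable because \eqref{eq:weak} is invariant under translations of
$\hat f$. We make no claim about the value $\omega=2/L$.

Several ingredients of the proof are borrowed. Subtracting the resonant terms is
standard for the periodic cubic Schr\"odinger equation and goes back to Bourgain
\cite{Bou93}. For the functional $\cQ(f,f,f,f)$ it is carried out in
\cite[Lemma 3.3]{AA22}, and the threshold $2/L$ and its verification by test
functions also appear in that paper. Both \cite{EHL11} and \cite{AA22} integrate
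in $r$ first and then take absolute values. From \cite{EHL11}, which builds on
Agmon's method \cite{Agm82}, we take the idea of controlling the tail of
$\hat f$ with bounded submultiplicative weights that are at most $2$ at low
frequencies.

The simplification comes from bounding what is left of the nonlinearity
\emph{pointwise} by the square of a convolution. The weighted tail is then
bounded by the square of a small quantity, and a short induction keeps it
small. This removes the need for the bilinear estimate, for the bounds for
separated supports, and for any information about the problem on the line.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:pointwise}
contains the pointwise estimate. Theorem~\ref{thm:decay} is proved in
Section~\ref{sec:exp} and Theorem~\ref{thm:max} in Section~\ref{sec:lower}.

\section{Notation}\label{sec:notation}

We write $\langle g,f\rangle=\int_{\T_L}\overline{g}f\dx$ and
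$\hat f(k)=\langle e_k,f\rangle$, where $e_k(x)=L^{-1/2}e^{2\pi ikx/L}$,
$k\in\Z$, is the usual orthonormal basis. Then
\[
  T_re_k=e^{-i\theta k^2r/2}e_k,\qquad\text{where }\theta=8\pi^2/L^2 .
\]
For sequences on $\Z$, products and inequalities are understood pointwise,
$\|\cdot\|_p$ is the $\ell^p$ norm, and $(h*u)_k=\sum_mh_mu_{k-m}$. We use
Young's inequality in the form
\begin{equation}\label{eq:young}
  \|h*u\|_4\le\|h\|_{4/3}\|u\|_2 .
\end{equation}

\section{The Pointwise Estimate}\label{sec:pointwise}

Define $b\in\ell^{4/3}(\Z)$ by $b_0=1$ and $b_m=L/(2\pi|m|)$ for $m\neq0$.

\begin{lem}[Removing the resonances]\label{lem:pointwise}
Let $f\in L^2(\T_L)$ and $a_k=\hat f(k)$. Then for all $k\in\Z$,
\begin{equation}\label{eq:pointwise}
  \big|L\cQ(e_k,f,f,f)-2\|f\|_{L^2}^2\,a_k\big|
  \le\sum_{m,n\in\Z}b_mb_n\,|a_{k-m}|\,|a_{k-m-n}|\,|a_{k-n}| .
\end{equation}
\end{lem}

\begin{proof}
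Suppose first that $f$ is a trigonometric polynomial. Integrating in $x$ and
using $k^2-(k-m)^2+(k-m-n)^2-(k-n)^2=2mn$, we get
\[
  L\cQ(e_k,f,f,f)=\sum_{m,n}a_{k-m}\,\overline{a_{k-m-n}}\,a_{k-n}
  \int_0^1e^{i\theta mnr}\dr .
\]
The terms with $m=0$ add up to $\|f\|_{L^2}^2a_k$, and so do those with $n=0$.
The two families share the term $m=n=0$. The left side of \eqref{eq:pointwise}
is therefore the modulus of
\[
  -|a_k|^2a_k+\sum_{mn\neq0}a_{k-m}\,\overline{a_{k-m-n}}\,a_{k-n}\,
  \frac{e^{i\theta mn}-1}{i\theta mn}.
\]
The fraction has modulus at most $2/(\theta|mn|)=b_mb_n$, and $|a_k|^3$ is the
term $m=n=0$ on the right of \eqref{eq:pointwise}. This proves
\eqref{eq:pointwise} for trigonometric polynomials.

For general $f$, apply this to the partial sums of its Fourier series. The left
sides converge by continuity of $\cQ$, and each right side is at most the one
for $f$.
\end{proof}

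\begin{remark}\label{rem:L4}
The first part of this proof also yields \eqref{eq:L4}. For a trigonometric
polynomial, multiply \eqref{eq:pointwise} by $|a_k|$ and sum over $k$. By the
Cauchy--Schwarz inequality and \eqref{eq:young},
\[
  L\cQ(f,f,f,f)\le2\|a\|_2^4+\|a\|_\infty\|a\|_2\big\|b*|a|\big\|_4^2
  \le\big(2+\|b\|_{4/3}^2\big)\|f\|_{L^2}^4 ,
\]
and \eqref{eq:L4} follows by density.
\end{remark}

\section{Exponential Decay}\label{sec:exp}

The decay is a consequence of the following fact about sequences.

\begin{lem}[Decay from a convolution inequality]\label{lem:decay}
Let $h\in\ell^{4/3}(\Z)$ and $u\in\ell^2(\Z)$ satisfy $h\ge0$, $0\le u\le1$ and
\begin{equation}\label{eq:conv}
  u_k\le\sum_{m,n\in\Z}h_mh_n\,u_{k-m}\,u_{k-m-n}\,u_{k-n}
  \qquad\text{for all }k\in\Z .
\end{equation}
Then there is an $R\ge1$ such that $u_k\le2^{\,1-|k|/R}$ for all $k\in\Z$.
\end{lem}

\begin{proof}
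Put $H=\|h\|_{4/3}$ and $\eps=\frac14(2+H)^{-2}$. We have $u\in\ell^2$, and
$h*u\in\ell^4$ by \eqref{eq:young}. So we can fix $R\ge1$ such that the
indicator function $\chi$ of $\{|k|>R\}$ satisfies
\[
  \|\chi u\|_2\le\eps\qquad\text{and}\qquad\|\chi\,(h*u)\|_4\le\eps .
\]
Let $W_N(k)=2^{\min(|k|/R,\,N)}$. We show by induction that
\begin{equation}\label{eq:ind}
  \|\chi W_Nu\|_2\le\eps\qquad\text{for }N=0,1,2,\dots
\end{equation}
This holds for $N=0$, because $W_0=1$.

Assume \eqref{eq:ind} for some $N$, and set $v=W_Nu$. We have $v_k\le2u_k$ for
$|k|\le R$ and $v_k\le\eps$ for $|k|>R$. Hence
\begin{equation}\label{eq:v}
  v\le2\qquad\text{and}\qquad v\le2u+\chi v .
\end{equation}
Since $k=(k-m)-(k-m-n)+(k-n)$ and $\min(|\cdot|/R,N)$ is even and subadditive,
\[
  W_N(k)\le W_N(k-m)\,W_N(k-m-n)\,W_N(k-n).
\]
Thus $v$ also satisfies \eqref{eq:conv}. Bounding the factor $v_{k-m-n}$ there
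by $2$ gives
\[
  v\le2\,(h*v)^2 .
\]
We combine this with $W_{N+1}\le2W_N$, then use \eqref{eq:v} and
\eqref{eq:young}:
\begin{align*}
  \|\chi W_{N+1}u\|_2\le2\|\chi v\|_2
  &\le4\|\chi\,(h*v)\|_4^2\\
  &\le4\big(2\|\chi\,(h*u)\|_4+H\|\chi v\|_2\big)^2
  \le4(2+H)^2\eps^2=\eps .
\end{align*}
This closes the induction. By \eqref{eq:v} we now have $W_Nu\le2$ for every $N$,
and the lemma follows on taking $N\ge|k|/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By \eqref{eq:weak} with $g=e_k$, the left side of \eqref{eq:pointwise} equals
$|\omega L-2|\,|\hat f(k)|$. So $u=|\hat f|\le1$ satisfies \eqref{eq:conv} with
$h=|\omega L-2|^{-1/2}\,b$, and Lemma~\ref{lem:decay} gives the bound on
$\hat f$. The Fourier series of $f$ then converges locally uniformly in the
stated strip.
\end{proof}

\begin{remark}\label{rem:range}
The hypothesis of \cite[Proposition 4.5]{HHMV26} includes
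$\omega\ge4c_0L^{-1/2}$. Here $c_0$ is a constant such that
$|\cQ(f_1,f_2,f_3,f_4)|\le c_0L^{-1/2}\prod_j\|f_j\|_{L^2}$ whenever two of the
Fourier supports are far enough apart. Since $\cQ(e_0,e_0,e_k,e_k)=1/L$ for
all $k$, we must have $c_0L^{-1/2}\ge1/L$. That hypothesis therefore forces
$\omega L\ge4$, and Theorem~\ref{thm:decay} applies.
\end{remark}

\section{A Lower Bound for Large \texorpdfstring{$L$}{L}}\label{sec:lower}

It remains to evaluate $\cQ$ on one test function.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The function $\phi=(e_{-1}+e_0+e_1)/\sqrt3$ has mass $1$. With $y=2\pi x/L$,
\[
  3L\,|T_r\phi|^2=\big|1+2e^{-i\theta r/2}\cos y\big|^2
  =3+4\cos(\theta r/2)\cos y+2\cos2y .
\]
The square of this has mean $11+8\cos^2(\theta r/2)=15+4\cos\theta r$ over
$\T_L$. Therefore
\begin{equation}\label{eq:lower}
  L\,\omega_1(L)\ge L\,\cQ(\phi,\phi,\phi,\phi)
  =\frac19\Big(15+4\,\frac{\sin\theta}{\theta}\Big).
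\end{equation}
If $L\ge9$, then $\theta=8\pi^2/L^2<1$, so
$\frac{\sin\theta}{\theta}\ge1-\frac{\theta^2}{6}>\frac34$ and
$L\omega_1(L)>2$. For every $L>0$, \eqref{eq:lower} gives
$L\omega_1(L)\ge\frac{11}{9}$, whereas a constant $z$ of mass $1$ has
$L\cQ(z,z,z,z)=1$. So $z$ is not a maximizer.
\end{proof}

\begin{remark}
The number $9$ can be lowered by quoting \cite{AA22}. After rescaling to the
standard torus, with $B=4\pi^2/L^2$, the inequality $\omega_1(L)>2/L$ becomes the
condition $J_{B,1}>B/\pi$ under which \cite[Theorem 2.1]{AA22} produces a
maximizer. It is verified in \cite[Section 5]{AA22} for $B<B_4\approx2.6$, that
is, for $L>2\pi/\sqrt{B_4}\approx3.9$. By Theorem~\ref{thm:decay}, maximizers
are analytic throughout this range, and indeed whenever that existence criterion
holds.
\end{remark}

\begin{thebibliography}{HHMV26}

\bibitem[AA22]{AA22}
O.~Adekoya and J.~P. Albert,
\emph{Maximisers for Strichartz inequalities on the torus},
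Nonlinearity \textbf{35} (2022), 311--342. Numbering as in arXiv:2002.04057.

\bibitem[Agm82]{Agm82}
S.~Agmon,
\emph{Lectures on exponential decay of solutions of second-order elliptic
equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[Bou93]{Bou93}
J.~Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. I. Schr\"odinger equations},
Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem[EHL11]{EHL11}
M.~B. Erdo\u{g}an, D.~Hundertmark, and Y.-R. Lee,
\emph{Exponential decay of dispersion managed solitons for vanishing average
dispersion}, Math. Res. Lett. \textbf{18} (2011), 11--24. arXiv:1009.3707.

\bibitem[GT96]{GT96}
I.~Gabitov and S.~K. Turitsyn,
\emph{Averaged pulse dynamics in a cascaded transmission system with passive
dispersion compensation}, Opt. Lett. \textbf{21} (1996), 327--329.

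\bibitem[HHMV26]{HHMV26}
S.~Herr, D.~Hundertmark, J.~L. Marzuola, and T.~Van Hoose,
\emph{On analyticity of solitons for the periodic dispersion-managed nonlinear
Schr\"odinger equation}, arXiv:2609.07535 (2026).

\bibitem[HL09]{HL09}
D.~Hundertmark and Y.-R. Lee,
\emph{Decay estimates and smoothness for solutions of the dispersion managed
non-linear Schr\"odinger equation}, Comm. Math. Phys. \textbf{286} (2009),
851--873.

\bibitem[Kun04]{Kun04}
M.~Kunze,
\emph{On a variational problem with lack of compactness related to the
Strichartz inequality}, Calc. Var. Partial Differential Equations \textbf{19}
(2004), 307--336.

\bibitem[MV08]{MV08}
A.~Moyua and L.~Vega,
\emph{Bounds for the maximal function associated to periodic solutions of
one-dimensional dispersive equations}, Bull. Lond. Math. Soc. \textbf{40}
(2008), 117--128.

\bibitem[Sta05]{Sta05}
M.~Stanislavova,
\emph{Regularity of ground state solutions of dispersion managed nonlinear
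Schr\"odinger equations}, J. Differential Equations \textbf{210} (2005),
87--105.

\bibitem[Zyg74]{Zyg74}
A.~Zygmund,
\emph{On Fourier coefficients and transforms of functions of two variables},
Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
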